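\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\cptwo}{\C\textup{P}^2}
\newcommand{\A}{\mathcal A}
\newcommand{\PB}{\mathrm{PB}}
\newcommand{\ch}{\operatorname{ch}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Patchworking symplectic line arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A valuation cuts a combinatorial line arrangement into pieces, its initial arrangements. We prove that if every piece is realized by symplectic spheres in $\cptwo$, then so is the whole arrangement. No compatibility between the realizations of the pieces is needed, and the corresponding statement for complex lines is false. It follows that every arrangement defined over a discretely valued division ring with commutative residue field of characteristic zero is symplectically realizable. We also give a dimension count that guarantees a symplectic realization, and use Brouwer's theorem on plane homeomorphisms to show that the count cannot be weakened by one.
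\end{abstract}
\maketitle

\section{Introduction}

Ruberman and Starkston \cite{RS} asked which patterns of incidence are realized in $\cptwo$ by symplectic, smooth or locally flat spheres in the class of a line. They obstructed the finite projective planes $P(2,q)$ using branched covers, and further obstructions were recently found by Aceto and Golla \cite{AG} and by Aceto, McCoy and Park \cite{AMP}. Less is known about existence. The standard sources of symplectic arrangements are complex arrangements, complexified real pseudolines \cite[Theorem 1.4]{RS}, and local perturbations of these.

In this paper we give a general construction, which assembles an arrangement from simpler ones. The instructions for the assembly are a \emph{valuation} in the sense of Dress and Wenzel \cite{DW}, or equivalently a tropical plane \cite{Sp}. A valuation records the orders of vanishing of the $3\times3$ determinants in a degenerating family of lines, but it is a combinatorial object, and no such family need exist. Its \emph{initial arrangements} are what one would see on zooming in on the family at different places and scales. (Precise definitions are in Section~\ref{S:comb}.)

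\begin{theorem}\label{T:patch}
Let $\mu$ be a valuation of a combinatorial line arrangement $\A$. If every initial arrangement of $\mu$ is symplectically realizable, then $\A$ is symplectically realizable.
\end{theorem}

The pieces may be complex arrangements, real pseudoline arrangements, or a mixture of the two. When complex pieces are glued algebraically, cross-ratios must agree along the seams and global equations must be solved. The theorem says that these conditions disappear in the symplectic category. One consequence is that symplectic lines realize a good deal of noncommutative geometry.

\begin{corollary}\label{C:skew}
Let $\A$ be an arrangement of lines in the projective plane over a discretely valued division ring $D$. Then $\A$ is symplectically realizable in each of the following cases.
\begin{enumerate}
\item The residue ring of $D$ is a field of characteristic zero.
\item The residue ring of $D$ is $\FF_2$, and no initial arrangement of the induced valuation is the Fano plane.
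\end{enumerate}
\end{corollary}

Case (1) includes the Weyl skew field, over which there are arrangements that cannot be realized over any commutative field. In particular, Theorem~\ref{T:patch} fails for complex lines.

The same method gives a criterion that can be checked by counting. Distinguish a line $L_\infty$ of $\A$, and call a point \emph{affine} if it is not on $L_\infty$. For a set $P$ of points, let $\ell(P)$ be the number of lines that contain a point of $P$, and let $I(P)$ be the sum of the multiplicities of the points of $P$.

\begin{theorem}\label{T:sparse}
Suppose that every set $P$ of two or more affine points of multiplicity at least three satisfies
\begin{equation}\label{E:count}
I(P)\le 2|P|+\ell(P)-3.
\end{equation}
Then $\A$ is symplectically realizable.
\end{theorem}

The points on $L_\infty$ are unrestricted. For example, a partial Latin square in which any $t\geq2$ cells involve at least $t+3$ rows, columns and symbols is realized by three families of parallel symplectic lines. When no two lines are parallel, \eqref{E:count} is Whiteley's condition \cite{Wh} for a realization by straight lines with generic slopes.

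The count is sharp. For $k\ge2$ let $\mathcal R_k$ be the arrangement with lines $L_\infty$, $X_i$, $Y_i$ ($i\in\Z/k$), $Z_0$, $Z_1$, in which the $X$'s, the $Y$'s and the $Z$'s form three parallel classes and the affine multiple points are $\{X_i,Y_i,Z_0\}$ and $\{X_i,Y_{i+1},Z_1\}$. For prime $k$ this is the Reid geometry \cite{Ku}, and $\mathcal R_2$ is the Fano plane. It violates \eqref{E:count} for just one set $P$, and by just one.

\begin{theorem}\label{T:reid}
For every $k\ge2$, the arrangement $\mathcal R_k$ is not symplectically realizable. Deleting any one of its lines leaves an arrangement that is realized by complex lines.
\end{theorem}

Thus $2p+3$ of the lines of $P(2,p)$ already rule out a symplectic realization. The branched cover argument of \cite{RS}, which has the advantage of applying to locally flat spheres, uses about $p^2/2$ lines.

Theorem~\ref{T:patch} is modeled on Viro's patchworking \cite{Vi}. That algebraic hypotheses in patchworking can be dropped for pseudoholomorphic curves was observed by Itenberg and Shustin \cite{IS}. Real pseudolines can be patchworked when the pieces carry compatible signs; see Celaya, Loho and Yuen \cite{CLY}. Our proof combines the description of tropical planes by trees \cite{HJJS} with the dictionary between symplectic curves and braid factorizations \cite{Au,PS}. Brouwer's theorem is a classical tool in Salzmann's theory of $4$-dimensional projective planes; see \cite{Lo}.

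These results stop short of two larger questions. We do not determine whether smooth and symplectic realizability differ, although the arrangements $\mathcal R_k$ are natural test cases. Nor do we determine whether all symplectic arrangements obey the Szemer\'edi--Trotter bound.

\section{Combinatorial line arrangements and valuations}\label{S:comb}

A \emph{combinatorial line arrangement} $\A$ is a finite set $E$ of lines together with a family of subsets of size at least two, called points, such that every pair of lines belongs to exactly one point. The multiplicity of a point is its size. A \emph{symplectic realization} is a collection of symplectically embedded spheres in $\cptwo$, indexed by $E$ and homologous to a line, that meet pairwise positively and transversally in the pattern given by $\A$.

If $\A$ is not a pencil, it is the same thing as a simple matroid of rank three, whose bases are the triples of lines with no common point. Any matroid of rank three determines an arrangement, by deleting loops and identifying elements that form a dependent pair.

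\begin{definition}
A \emph{valuation} of $\A$ is a function $\mu$ from three-element subsets of $E$ to $\Z\cup\{\infty\}$, finite exactly on the bases, with the following exchange property. For bases $B,B'$ and $i\in B\setminus B'$ there is $j\in B'\setminus B$ with
\begin{equation}\label{E:exchange}
\mu(B)+\mu(B')\ge \mu(B-i+j)+\mu(B'-j+i).
\end{equation}
For $x\in\Z^E$ put $x(B)=\sum_{i\in B}x_i$. By \eqref{E:exchange}, the triples minimizing $\mu(B)-x(B)$ are the bases of a matroid $M_x$. The arrangements determined by the $M_x$ are the \emph{initial arrangements} of $\mu$.
\end{definition}

\begin{remark}
The $M_x$ are cells of the subdivision of the matroid polytope induced by $\mu$; see \cite{Sp}. The arrangement of a face of a cell is a sub-arrangement or a near-pencil, so it is enough to check the hypothesis of Theorem~\ref{T:patch} on the maximal cells. The theorem also covers real-valued valuations, since every regular subdivision is induced by an integer-valued function.
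\end{remark}

\section{Symplectic arrangements and braids}

\subsection{Pseudoholomorphic lines}
For a tame almost complex structure $J$ on $\cptwo$, a \emph{$J$-line} is a $J$-holomorphic sphere in the class of a line. We use the following facts, due to Gromov \cite{Gr}; see also \cite{McK}. Two points lie on a unique $J$-line. Two $J$-lines meet once, positively and transversally. The $J$-lines through a point $o$ are the fibers of a smooth $\R^2$-bundle $\cptwo\setminus\{o\}\to S^2$, and every other $J$-line is a section of this bundle.

\begin{lemma}\label{L:J}
A symplectically realizable arrangement is realized by $J$-lines for some tame $J$.
\end{lemma}
\begin{proof}
In a Darboux chart around an intersection point, a $C^1$-small change makes the spheres linear. Record each oriented plane by the unit self-dual and anti-self-dual parts $(\xi^+,\xi^-)\in S^2\times S^2$ of its area form. A plane is symplectic when $\xi^+$ lies in the open hemisphere centered at $\omega$, and complex when $\xi^+$ is the center. Two planes meet positively when their $\xi^+$ are closer together than their $\xi^-$. Contracting the hemisphere radially does not increase distances, so it deforms our planes to complex ones through symplectic planes that meet positively.

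Perform this deformation slowly as a function of $\log|z|$. The surfaces remain symplectic and acquire no new intersections, and they become complex near the origin. The standard complex structure near the intersection points now extends to the required $J$.
\end{proof}

\subsection{Twists}
Let $\PB_E$ be the pure braid group, viewed as the mapping class group of a disk with marked points $E$. A \emph{twist on} $S\subset E$, written $T_S$, is a right-handed Dehn twist about the boundary of a subdisk whose set of marked points is $S$. It is trivial if $|S|=1$. The twist on $E$ is the central element $\Delta^2$. For a partition $\pi$ of $E$, a \emph{$\pi$-twist} is a product of twists on the blocks of $\pi$, taken along disjoint disks.

Any two $\pi$-twists are conjugate, and a conjugate of a $\pi$-twist is a $\pi$-twist. The identity $ab=(aba^{-1})a$ therefore lets us put the factors of a product of such elements in any order, without changing their types. The following lemma is the usual braid monodromy correspondence \cite{Au,PS}.

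\begin{lemma}\label{L:braid}
\begin{enumerate}
\item Let $E$ be a set of $J$-lines missing a point $o$. For each $J$-line $F$ through $o$, let $\pi_F$ be the partition of $E$ according to the point of intersection with $F$. Then $\Delta^2$ is a product of one $\pi_F$-twist for each $F$.
\item If $\Delta^2$ is a product of one twist on each point of $\A$, then $\A$ is symplectically realizable. If the twists on some of the points combine into a single $\pi$-twist, then the realization can be chosen so that a further symplectic line passes through exactly those points.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The lines of $E$ are sections of the pencil at $o$. At an intersection point their tangent planes, and that of the fiber, are distinct complex lines. So the monodromy around $F$ is a $\pi_F$-twist, trivial for all but finitely many $F$. The bundle has Euler number one, so the product of these monodromies is $\Delta^2$.

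(2) The factorization gives smooth functions $z_i\colon\C\to\C$, $i\in E$, with one collision time for each factor. We can take the $z_i$ to be complex affine near these times and, since the product is $\Delta^2$, equal to $a_iu$ for large $|u|$, with distinct $a_i$. For small $\varepsilon$ the graphs of $\varepsilon z_i$ close up to symplectic spheres in $\cptwo$ that realize $\A$. The further line is the vertical line over the collision time of the $\pi$-twist.
\end{proof}

\subsection{Cables}
Say that three elements of $\R\cup\{\infty\}$ are \emph{balanced} if their minimum is attained at least twice. An \emph{ultrametric} is a function $d$ on pairs such that $d_{ij},d_{ik},d_{jk}$ are always balanced; large values mean that two elements are close. Equivalently, each relation $d\ge\rho$ is an equivalence relation.

For a finite-valued ultrametric on $E$, a class $C$ of one of these relations with $|C|\ge2$ is a \emph{cluster}. Its \emph{level} $\rho$ is the minimum of $d$ on $C$. Its \emph{children} are the classes of the relation $d>\rho$ in $C$, and $\ch(C)$ is the set of children.

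Choose nested disks around the clusters. Moving the disks of the children of each cluster by translations defines the \emph{cabling homomorphism}
\[
\Phi\colon\prod_C\PB_{\ch(C)}\longrightarrow\PB_E .
\]
It sends a twist on $H\subset\ch(C)$ to $T_{\bigcup H}\prod_{B\in H}T_B^{-1}$. We write $R_C=T_C\prod_{B\in\ch(C)}T_B^{-1}$ for the image of the full twist of $\PB_{\ch(C)}$. The $R_C$ commute, and the product of $R_{C'}$ over all clusters $C'\subset C$ is $T_C$. Different choices of nested disks change these elements by a simultaneous conjugation.

\section{Patchworking}

In this section we prove Theorem~\ref{T:patch}. The following picture motivates the definitions, but is not used in the proof. Imagine lines $z=a_iu+b_i$ with power series coefficients, and a disk of radius $|t|^r$ in the $u$-plane. Below, $\nu_{ij}$ plays the role of the valuation of $a_i-a_j$, and $d_{ij}$ that of the vertical distance between two lines over the disk. A pair is active when the two lines cross over the disk. We will factor the braid over the boundary of each disk into the braids of smaller disks, using one initial arrangement for each cluster of lines.

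\subsection{Ultrametrics from a valuation}
Start with any $x\in\Z^E$. If $k$ is a loop of $M_x$, increase $x_k$ until $k$ first belongs to a minimizing triple. The old minimizers remain, so after repeating this we may assume that $M_x$ has no loops. Subtracting $x(B)$ and a constant from $\mu(B)$ does not change the set of initial arrangements. We may therefore assume that
\begin{equation}\label{E:normal}
\mu\ge0,\quad\text{and every $i\in E$ lies in a triple $\{i,a,b\}$ with }\mu(iab)=0 .
\end{equation}
For distinct $i,j,k$ define
\[
\nu_{ij}=\min_l\mu(ijl),\qquad \delta_i(j,k)=\mu(ijk)-\nu_{ij}-\nu_{ik}.
\]
Thus $\nu$ is finite, and $\delta_i(j,k)=\infty$ exactly when $i,j,k$ are concurrent in $\A$.

\begin{lemma}\label{L:ultra}
The function $\nu$ is an ultrametric on $E$, and each $\delta_i$ is a non-negative ultrametric on $E\setminus\{i\}$.
\end{lemma}
\begin{proof}
Fix $i$ and take $\{i,a,b\}$ as in \eqref{E:normal}. Let $B=\{j,k,l\}$ attain $\nu_{jk}$. If $l=i$, then $\nu_{jk}\ge\nu_{ij}$. Otherwise apply \eqref{E:exchange} to $i\in\{i,a,b\}\setminus B$. This gives $\nu_{jk}\ge\mu(B-y+i)\ge\min(\nu_{ij},\nu_{ik})$ for some $y\in B$. So $\nu$ is an ultrametric.

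For distinct $i,j,l,k,m$, the exchange property gives
\begin{equation}\label{E:three}
\mu(ijl)+\mu(ikm)\ge\min\bigl(\mu(ijk)+\mu(ilm),\ \mu(ijm)+\mu(ikl)\bigr).
\end{equation}
Taking $\{k,m\}=\{a,b\}$ shows that $\delta_i(j,l)\ge0$ when $\{j,l\}$ misses $\{a,b\}$. When they meet, the same conclusion follows from $\nu_{ia}=\nu_{ib}=0$.

Finally, given $j,k,l$, choose $m$ with $\mu(ikm)=\nu_{ik}$. Then $\delta_i(k,m)=-\nu_{im}$, so $\delta_i(k,m)=0$. The inequality $\delta_i(j,l)\ge\min(\delta_i(j,k),\delta_i(k,l))$ is now clear if $m\in\{j,l\}$. Otherwise it follows from \eqref{E:three} by subtracting $\nu_{ij}+\nu_{il}+\nu_{ik}+\nu_{im}$.
\end{proof}

\subsection{States}
\begin{definition}
A \emph{state} is an integer $r\ge0$ together with a function $s$ from pairs in $E$ to $\{0,\dots,r\}$ such that
\begin{equation}\label{E:state}
\delta_i(j,k),\ s_{ij},\ s_{ik}\quad\text{are balanced for all distinct }i,j,k.
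\end{equation}
A pair $ij$ is \emph{active} if $s_{ij}=r$. We put $d=\nu+s$.
\end{definition}

By Lemma~\ref{L:ultra}, $r=0$, $s=0$ is a state, which we call the \emph{initial state}. Now fix any state.

\begin{lemma}\label{L:d}
The function $d$ is an ultrametric. If $d_{ij}>d_{ik}$ and $ik$ is active, then $\nu_{jk}=\nu_{ik}$ and $jk$ is active.
\end{lemma}
\begin{proof}
Label a triple so that $\nu_{ij}=\nu_{ik}$ and $h=\nu_{jk}-\nu_{ij}\ge0$. Put $\delta=\delta_i(j,k)$, so that $\delta_j(i,k)=\delta-h$. We must show that $s_{ij},s_{ik},h+s_{jk}$ are balanced. If $s_{ij}=s_{ik}$, then \eqref{E:state} at $i$ gives $\delta\ge s_{ij}$, and \eqref{E:state} at $j$ gives $h+s_{jk}\ge\min(h+s_{ij},\delta)\ge s_{ij}$. If, say, $s_{ij}>s_{ik}$, then \eqref{E:state} at $i$ gives $s_{ik}=\delta$, and \eqref{E:state} at $j$ gives $s_{jk}=\delta-h$. This proves the first claim.

For the second, $\nu_{ik}=d_{ik}-r<d_{ij}-r\le\nu_{ij}$. Hence $\nu_{jk}=\nu_{ik}$. Since also $d_{jk}=d_{ik}$, we have $s_{jk}=r$.
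\end{proof}

Let $C$ be a cluster of $d$, of level $\rho$. The relation $\nu>\rho-r$ is an equivalence relation on $C$ that holds within each child, and a pair from different children satisfies it exactly when it is inactive. It therefore defines a partition $\pi_{C,\infty}$ of $\ch(C)$. We call $C$ \emph{busy} if this partition has more than one block, that is, if $C$ contains an active pair with $d=\rho$.

Two active pairs $ij$ and $ik$ are \emph{adjacent} if $\delta_i(j,k)>r$. The connected components of the resulting graph on active pairs will be called \emph{components}. By Lemma~\ref{L:ultra}, the relation $\delta_i>r$ divides the lines $j$ with $ij$ active into classes, which we call the \emph{active classes at $i$}.

\subsection{The arrangement attached to a cluster}
Given a cluster $C$ of level $\rho$, define $x\in\Z^E$ by $x_j=\rho$ for $j\in C$, and $x_j=d_{ij}$ for $j\notin C$, where $i$ is any element of $C$. For a triple $B$ put
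\[
f_C(B)=\mu(B)-x(B)+r+\rho .
\]

\begin{lemma}\label{L:f}
\begin{enumerate}
\item We have $f_C\ge0$. The inequality is strict if $B$ misses $C$, or if $B$ contains two elements of one child of $C$.
\item Suppose that $i\in C$ and that $j,k$ lie outside the child containing $i$. Then $f_C(ijk)>0$ if and only if $ij$ and $ik$ are both inactive, or $j$ and $k$ lie in the same active class at $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Label $B=\{i,j,k\}$ so that $d_{ij}$ is the largest of the three values of $d$. By \eqref{E:state},
\[
\mu(B)=d_{ij}+d_{ik}-s_{ij}-s_{ik}+\delta_i(j,k)\ge d_{ij}+d_{ik}-r .
\]
Let $x'\ge x''\ge x'''$ be the values of $x$ on $B$. Since $d_{ab}\ge\min(x_a,x_b)$ for all $a,b$, we have $d_{ij}\ge x''$ and $d_{ik}\ge x'''$. Therefore $f_C(B)\ge(\rho-x')+(d_{ij}-x'')\ge0$. The first term is positive if $B$ misses $C$, and the second is positive if $d_{ij}>\rho$.

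(2) Here $x_j=d_{ij}$ and $x_k=d_{ik}$, so $f_C(ijk)=r+\delta_i(j,k)-s_{ij}-s_{ik}$. By \eqref{E:state}, this is positive if both pairs are inactive, and zero if exactly one is active. If both are active, it equals $\delta_i(j,k)-r$.
\end{proof}

The next lemma says that a chain of adjacent pairs cannot leave a cluster and return to it in an unexpected place. It is the reason why the pieces can be chosen independently.

\begin{lemma}\label{L:anchor}
Let $K$ be a component.
\begin{enumerate}
\item If $ij,ik\in K$ with $j\ne k$, then $\delta_i(j,k)>r$.
\item Let $C$ be a cluster of level $\rho$, and consider the pairs $ij\in K$ with $i,j\in C$ and $d_{ij}=\rho$. Either the set $\{i,j\}\cup\{k: f_C(ijk)>0\}$ is the same for all of them, or there is a single $a\notin C$ such that $f_C(ija)>0$ for all of them.
\end{enumerate}
\end{lemma}
\begin{proof}
To an active class $Q$ at $i$ we attach its \emph{anchor} $(\lambda,W)$, where
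\[
\lambda=\min_{k\in Q}d_{ik},\qquad W=\{i\}\cup\{k:d_{ik}>\lambda\}\cup\{k\in Q:d_{ik}=\lambda\}.
\]
Let $ij$ be active, let $Q$ be the class of $j$ at $i$, and let $Q'$ be the class of $i$ at $j$. We claim that $Q$ and $Q'$ have the same anchor.

Suppose $k\in Q$ and $d_{ik}<d_{ij}$. By Lemma~\ref{L:d}, $jk$ is active, $d_{jk}=d_{ik}$, and $\delta_j(i,k)=\delta_i(j,k)>r$. So $k\in Q'$. By symmetry, $Q$ and $Q'$ contain the same elements $k$ with $d_{ik}<d_{ij}$. Hence they have the same $\lambda$, and if $\lambda<d_{ij}$ they have the same $W$. If $\lambda=d_{ij}$, let $C'$ be the cluster of level $\lambda$ containing $i$ and $j$. Lemma~\ref{L:f} then gives
\begin{equation}\label{E:W}
W=\{i,j\}\cup\{k:f_{C'}(ijk)>0\},
\end{equation}
which is symmetric in $i$ and $j$. This proves the claim.

So each active pair has an anchor. Adjacent pairs have the same anchor, because they share an active class, and so the anchor $(\lambda,W)$ is constant on $K$. For $ij\in K$, the non-empty set $\{k\in W\setminus\{i\}:d_{ik}=\lambda\}$ is contained in the class of $j$ at $i$. This set does not depend on $j$, which proves (1).

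In (2) we have $\lambda\le\rho$. If $\lambda=\rho$, the first alternative holds by \eqref{E:W}. If $\lambda<\rho$, the same set $\{k\in W\setminus\{i\}:d_{ik}=\lambda\}$ is disjoint from $C$ and is independent of $i\in C$ as well. By Lemma~\ref{L:f}(2), any of its elements serves as $a$.
\end{proof}

\begin{proposition}\label{P:cluster}
Assume the hypothesis of Theorem~\ref{T:patch}, and let $C$ be a cluster. For each component $K$ there is a partition $\pi_{C,K}$ of $\ch(C)$ in which two children share a block exactly when the pairs between them belong to $K$. For any ordering of the components there is a relation
\begin{equation}\label{E:local}
\Delta^2=\theta_{C,\infty}\prod_K\theta_{C,K}\qquad\text{in }\PB_{\ch(C)},
\end{equation}
where $\theta_{C,\infty}$ is a $\pi_{C,\infty}$-twist and $\theta_{C,K}$ is a $\pi_{C,K}$-twist.
\end{proposition}
\begin{proof}
If $C$ is not busy, take $\theta_{C,\infty}=\Delta^2$ and $\theta_{C,K}=1$. Suppose then that $C$ is busy, of level $\rho$, and put $N=E\setminus C$.

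We first identify $M_x$. Let $i\in C$, and take $\{i,a,b\}$ as in \eqref{E:normal}, so that $\nu_{ia}=\nu_{ib}=\delta_i(a,b)=0$. If $r=0$, then $d_{ia}=d_{ib}=0$ and $f_C(iab)=0$; moreover $a,b\in N$ unless $C=E$. If $r\ge1$, then $\rho\ge1$, and by \eqref{E:state} we may assume $s_{ia}=0$. In this case $a\in N$ and $ia$ is inactive, so $f_C(ija)=0$ for any active pair $ij$ with $d_{ij}=\rho$. Such a $j$ exists because $C$ is busy.

Thus the bases of $M_x$ are the zeros of $f_C$. We have also shown that the elements outside the child of $i$ fall into at least two of the classes described in Lemma~\ref{L:f}(2). Each of these elements therefore lies in a basis with $i$. It follows that the children of $C$ are distinct lines of the initial arrangement, and that they are different from the lines given by $N$. Realize this arrangement by $J$-lines, using Lemma~\ref{L:J}.

Next we choose a point $o$ that lies on all the lines of $N$ and on none of the children. By Lemma~\ref{L:f}(1), any three lines of $N$ are concurrent. If $N$ is empty, then $r=0$ and any point off the lines will do. If $r=0$ and $N$ is non-empty, the bases $\{i,a,b\}$ above show that the lines of $N$ have a unique common point, and that it lies on no child.

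Suppose $r\ge1$. By Lemma~\ref{L:d}, whether $ia$ is active, for $a\in N$, does not depend on $i\in C$. By Lemma~\ref{L:f}, two inactive elements of $N$ lie in no common basis, so the inactive elements all give the same line $F_\infty$. Two children meet on $F_\infty$ exactly when the pairs between them are inactive. If $N$ has an active element $b$, let $o$ be the point where $b$ meets $F_\infty$; Lemma~\ref{L:f}(2) shows that no child passes through it. Otherwise let $o$ be a general point of $F_\infty$.

Apply Lemma~\ref{L:braid}(1) to the children of $C$ and the point $o$. When $r\geq1$, the fiber $F_\infty$ contributes a $\pi_{C,\infty}$-twist. When $r=0$ the partition $\pi_{C,\infty}$ is discrete, and we put $\theta_{C,\infty}=1$.

Consider any remaining intersection point of children. By Lemma~\ref{L:f}(2), the pairs between distinct children through it are all active and lie in one component $K$. We say that the point belongs to $K$. By Lemma~\ref{L:anchor}(2), either at most one point belongs to $K$, or all the points belonging to $K$ lie on one line of $N$. In both cases they lie on a single $J$-line through $o$. They therefore involve disjoint sets of children, which are the non-trivial blocks of $\pi_{C,K}$, and their twists combine into a $\pi_{C,K}$-twist. Reordering the factors gives \eqref{E:local}.
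\end{proof}

\subsection{Gluing the relations}
Let $A$ be the set of active pairs, and put $e=d-\frac12\mathbf 1_A$. For an integer $\rho$, the relation $e\ge\rho-\frac12$ is the relation $d\ge\rho$. The relation $e\ge\rho$ says that $d>\rho$, or that $d=\rho$ and the pair is inactive. We have seen that both are equivalence relations, so $e$ is an ultrametric. Define the \emph{braid of the state}, up to conjugacy, by
\[
\beta(r,s)=\prod R_S ,
\]
where $S$ runs over the clusters of $e$ whose level is not an integer.

\begin{proposition}\label{P:step}
Assume the hypothesis of Theorem~\ref{T:patch}. For each component $K$, the pair $(r+1,s+\mathbf 1_K)$ is a state whose set of active pairs is $K$. The braid $\beta(r,s)$ is a product of one conjugate of $\beta(r+1,s+\mathbf 1_K)$ for each $K$.
\end{proposition}
\begin{proof}
We check \eqref{E:state}. Nothing changes if neither $ij$ nor $ik$ is in $K$. If both are in $K$, then $\delta_i(j,k)\ge r+1$ by Lemma~\ref{L:anchor}(1). If $ij\in K$ and $ik\notin K$, then $\delta_i(j,k)=s_{ik}$: this follows from \eqref{E:state} when $ik$ is inactive, and from \eqref{E:state} and non-adjacency when $ik$ is active. So the three numbers remain balanced in every case.

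Let $\Phi$ be the cabling homomorphism of $d$. The clusters of $e$ of non-integer level are the busy clusters $C$ of $d$, and their children for $e$ are the unions of the blocks of $\pi_{C,\infty}$. Hence, up to conjugacy,
\[
\beta(r,s)=\Phi\bigl((\theta_{C,\infty}^{-1}\Delta^2)_C\bigr).
\]
For the new state the relevant ultrametric is $d+\frac12\mathbf 1_K$. Its clusters of non-integer level are the unions of the non-trivial blocks of the partitions $\pi_{C,K}$, and their children are children of $C$. Hence, up to conjugacy,
\[
\beta(r+1,s+\mathbf 1_K)=\Phi\bigl((\theta_{C,K})_C\bigr).
\]
Now use the same ordering of the components in all of the relations \eqref{E:local}, and apply the homomorphism $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:patch}]
In the initial state every pair is active, so its braid is the product of all the $R_S$, which is $\Delta^2$. Apply Proposition~\ref{P:step} repeatedly. After $r$ steps, $\Delta^2$ is a product of conjugates of the braids of several states, whose sets of active pairs partition the pairs in $E$.

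Let $p$ be a point of $\A$. For $i,j,k\in p$ we have $\delta_i(j,k)=\infty$, so the pairs in $p$ are never separated in this process. Once $r$ exceeds all the finite values of the $\delta_i$, adjacent pairs lie in a common point of $\A$. From the next step on, each state has as its active set the pairs in a single point $p$. Each further step increases $d$ on these pairs and leaves it unchanged on the others. Eventually $p$ is a cluster, and the clusters of non-integer level are exactly those contained in $p$. The braid of the state is then a twist on $p$.

Thus $\Delta^2$ is a product of one twist on each point of $\A$, and Lemma~\ref{L:braid}(2) completes the proof.
\end{proof}

\section{Realizable line arrangements}

\subsection{Arrangements over division rings}
\begin{proof}[Proof of Corollary~\ref{C:skew}]
We may assume that $\A$ is not a pencil. Represent its lines by column vectors $w_i$ in the right vector space $D^3$. Let $v$ be the valuation of $D$, and let $\mu(B)$ be the valuation of the Dieudonn\'e determinant of $(w_i)_{i\in B}$.

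To check \eqref{E:exchange}, change coordinates so that the matrix of $B'$ is the identity, and let $G$ be the matrix of $B$. Then
\[
\mu(B-i+j)=\mu(B)+v\bigl((G^{-1})_{ij}\bigr),\qquad \mu(B'-j+i)=\mu(B')+v(G_{ji}).
\]
Since $\sum_j(G^{-1})_{ij}G_{ji}=1$, some term has valuation at most zero. The corresponding $j$ is not in $B$, and it satisfies \eqref{E:exchange}.

Given $x$, multiply $w_i$ by the $(-x_i)$-th power of a uniformizer, and choose coordinates in which a basis of $M_x$ is the identity matrix. By minimality all the vectors are then integral, and a triple is a basis of $M_x$ exactly when its reduction is a basis over the residue ring. So every initial arrangement is realized over the residue ring. In case (1) it is therefore realized over $\C$. In case (2) it is a sub-arrangement of the Fano plane minus a line, which is the complete quadrilateral. Theorem~\ref{T:patch} applies in both cases.
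\end{proof}

\begin{remark}
The complex Weyl skew field embeds in the division ring $\C(y)((\partial^{-1}))$ of formal pseudodifferential operators, whose residue field is $\C(y)$. Von Staudt's construction encodes the relation $\partial y-y\partial=1$ in a finite arrangement that has no realization over a commutative field; see \cite{KPY}. Adding the lines of a complex $(8_3)$-configuration gives an arrangement that has no realization by real pseudolines either. It is symplectically realizable by Corollary~\ref{C:skew}.
\end{remark}

\subsection{Sparse arrangements}
\begin{proof}[Proof of Theorem~\ref{T:sparse}]
Let $E$ now denote the lines other than $L_\infty$, and let $\pi$ be their partition into parallel classes. Let $P$ be the set of affine points of multiplicity at least three. We show by induction on $|P|$ that $\theta^{-1}\Delta^2$ is a product of one twist on each affine point, where $\theta$ is a $\pi$-twist. The theorem then follows from Lemma~\ref{L:braid}(2), with $L_\infty$ as the further line.

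Give the parallel classes distinct complex slopes. If $|P|\le1$, generic intercepts compatible with $P$ give a complex realization, and we apply Lemma~\ref{L:braid}(1) with $o$ a general point at infinity.

Suppose $|P|\ge2$. The incidences at the points of $P$ are $I(P)$ homogeneous linear equations in the $2|P|$ coordinates of the points and $\ell(P)$ intercepts. By \eqref{E:count} the solutions form a space of dimension at least three. The solutions that put all points in the same place form a subspace of dimension two. Choose a solution outside this subspace, and give the other lines arbitrary intercepts.

Some parallel lines may now coincide; call a class of coinciding lines a \emph{bundle}. The bundles form a complex arrangement. Lemma~\ref{L:braid}(1) gives a relation $\bar\theta^{-1}\Delta^2=\prod_qT_q$ in the pure braid group on the bundles, where $\bar\theta$ comes from the line at infinity and $q$ runs over the affine intersection points. Cabling this relation gives
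\[
\theta^{-1}\Delta^2=\prod_q\Bigl(T_{E_q}\prod_{B\ni q}T_B^{-1}\Bigr),
\]
where $B$ runs over the bundles through $q$, the set $E_q$ is their union, and $\theta$ is a $\pi$-twist.

Let $\A_q$ be the sub-arrangement formed by $E_q$ and $L_\infty$. Its parallel classes are the bundles through $q$, so the factor indexed by $q$ is the braid $\theta^{-1}\Delta^2$ of $\A_q$. Two non-parallel lines of $E_q$ meet only at $q$. So the affine multiple points of $\A_q$ are the points of $P$ placed at $q$, each with all of its lines. They form a proper subset of $P$, and the induction hypothesis applies to $\A_q$. Every affine point of $\A$ belongs to exactly one $\A_q$, so this completes the induction.
\end{proof}

\section{Non-realizable line arrangements}

The $2k$ affine triple points of $\mathcal R_k$ have $I=6k$, while $2|P|+\ell-3=6k-1$. Every smaller set of at least two of them satisfies \eqref{E:count}. To obstruct $\mathcal R_k$ we use Brouwer's theorem \cite{Br,Fr}: an orientation-preserving homeomorphism of the plane that has a periodic point has a fixed point.

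\begin{proof}[Proof of Theorem~\ref{T:reid}]
Suppose that $\mathcal R_k$ has a symplectic realization. By Lemma~\ref{L:J} we may take it to consist of $J$-lines. Let $o_X,o_Y,o_Z\in L_\infty$ be the common points of the three parallel classes. Define $g\colon Z_0\to Z_0$ by projecting from $Z_0$ to $Z_1$ along the $J$-lines through $o_X$, and then back to $Z_0$ along the $J$-lines through $o_Y$. Both $Z_0$ and $Z_1$ are sections of both pencils and meet the fibers positively. So $g$ is an orientation-preserving diffeomorphism, and it fixes $o_Z$.

Suppose $g(a)=a$, and let $b\in Z_1$ be the first projection of $a$. If $a=b$, then $a\in Z_0\cap Z_1=\{o_Z\}$. If $a\ne b$, the $J$-line through $a$ and $b$ contains both $o_X$ and $o_Y$. It is therefore $L_\infty$, and again $a=o_Z$. Hence $g$ has no fixed point in the plane $Z_0\setminus\{o_Z\}$.

On the other hand, the first projection sends $X_i\cap Z_0$ to $X_i\cap Z_1$. This point lies on $Y_{i+1}$, so the second projection sends it to $Y_{i+1}\cap Z_0=X_{i+1}\cap Z_0$. Thus $g$ has an orbit of period $k$, contradicting Brouwer's theorem.

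It remains to realize the deletions. If $L_\infty$ is deleted, take $X_i=\{x=\zeta^i\}$, $Y_i=\{y=\zeta^i\}$, $Z_0=\{y=x\}$ and $Z_1=\{y=\zeta x\}$, where $\zeta=e^{2\pi\sqrt{-1}/k}$. If any other line is deleted, we may assume by symmetry that it is $X_k$, $Y_1$ or $Z_1$. Then take the remaining lines among $X_i=\{x=i\}$ and $Y_i=\{y=i\}$ for $1\le i\le k$, $Z_0=\{y=x\}$, $Z_1=\{y=x+1\}$, and the line at infinity.
\end{proof}

\begin{remark}
Ruberman and Starkston attach a universally tight contact $3$-manifold to every arrangement, and show that it is strongly fillable exactly when the arrangement is symplectically realizable \cite[Section 7]{RS}. Theorems~\ref{T:patch} and~\ref{T:sparse} therefore construct fillings of these manifolds. The $\mathcal R_k$ give an infinite family of non-fillable ones, each of which becomes fillable when any line of the arrangement is removed.
\end{remark}

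\end{document}
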